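\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Em}{E_{\mathrm{m}}}
\newcommand{\Eb}{E_{\mathrm{b}}}

\title{Energy scaling laws for conically deformed thin elastic sheets without clamping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elastic sheets of thickness $h$ that are forced into a conical shape without being clamped. If only the position of the boundary is prescribed, as a non-planar unit speed curve on the sphere, we show that the minimal energy is of order $h^2\log\frac1h$, both for nonlinear plates and in three-dimensional elasticity. This proves a conjecture of Brandman, Kohn and Nguyen. For a sheet that is pushed to depth $\e$ into a hollow cylinder, we show that the minimal energy is of order $\e^2h^2\log(2+\e/h)$. The method also gives a lower bound with a fractional logarithmic factor for an edge dislocation whose Burgers vector is large compared with $h$.
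\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and previous work}
A flat sheet that is pushed into a cup takes the shape of a developable cone, or \emph{d-cone}. Such a cone is a map $x\mapsto|x|\gamma(x/|x|)$, where $\gamma$ is a closed unit speed curve of length $2\pi$ on the unit sphere. It is unstretched, but its bending energy diverges at the tip. Rounding off the tip at the scale of the thickness $h$ gives an energy of order $h^2\log\frac1h$. The question is whether any other configuration does substantially better.

\medskip

Brandman, Kohn and Nguyen \cite{BKN} proved a lower bound of this order when the boundary is fixed to be $\gamma$ and the center is fixed too; see \cite{MO} for a refinement. They conjectured that the constraint at the center can be dropped. Olbermann \cite{O19} treated a clamped version, in which the gradient is prescribed on the boundary as well, in a von K\'arm\'an model with bending measured in $L^p$, $2<p<\frac83$. Recently, Conti and Dondl \cite{CD} solved the clamped problem for the physical exponent $p=2$. Their proof starts from a weighted degree of the Gauss map on the boundary, which clamping makes available. They point out that the original conjecture remains open. They also note that for a sheet pushed into a hollow cylinder, no lower bound is known beyond the divergence of the energy divided by $h^2$; see \cite[Section 5.1]{M}.

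\medskip

We solve both problems. Our starting point is the idea behind Olbermann's sharp lower bound for a disclination \cite{O18}. He estimates integrals of the linearized Gauss curvature by the membrane energy alone, by inserting a test function into the weak form of the Hessian determinant. An isoperimetric inequality for the gradient then gives the lower bound.

We insert mollifiers into the same identity and average over their scale, a device due to Conti and Dondl. This shows that if the energy is much smaller than $h^2\log\frac1h$, then the gradient of some mollification has an image of small area. The new step is to bound this area from below \emph{without any information on the gradient at the boundary}. Here the inequalities of Besicovitch and Alexandrov take the place of the isoperimetric inequality.

\subsection{Statement of results}
Let $B_1\subset\R^2$ be the unit disk, and let $O(2,3)$ be the set of $A\in\R^{3\times2}$ with $A^TA=\id$. For $y\in W^{2,2}(B_1;\R^3)$ we define
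\[
\Em(y)=\int_{B_1}\dist^2(Dy,O(2,3))\,\d x\,,\qquad \Eb(y)=\int_{B_1}|D^2y|^2\,\d x\,,
\]
and $I_h=\Em+h^2\Eb$. We have $\dist(A,O(2,3))\le|A^TA-\id|$, and the competitors in our upper bounds have bounded gradients. Hence our results on $I_h$ also hold with the membrane term $|Dy^TDy-\id|^2$ of \cite{BKN,O18}. For $f\in W^{1,2}(B_1\times(-\frac h2,\frac h2);\R^3)$ we set
\[
I_h^{3d}(f)=\frac1h\int_{B_1\times(-\frac h2,\frac h2)}\dist^2(Df,SO(3))\,\d x\,,\qquad
\bar f=\frac1h\int_{-h/2}^{h/2}f\,\d x_3\,.
\]

\begin{theorem}\label{thm:bkn}
Let $\gamma\in C^2(\partial B_1;S^2)$ have unit speed and geodesic curvature that is not identically zero. Then there exist $c,C>0$, depending only on $\gamma$, such that for all small enough $h>0$,
\[
c\,h^2\log\frac1h\le\inf\{I_h(y):y=\gamma\text{ on }\partial B_1\}\le C\,h^2\log\frac1h\,.
\]
The same bounds hold for $\inf\{I_h^{3d}(f):\bar f=\gamma\text{ on }\partial B_1\}$.

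More generally, both lower bounds hold for every continuous $\gamma:\partial B_1\to\R^3$ with the following property: $\partial B_1$ can be divided into four consecutive closed arcs of positive length such that
\begin{equation}\label{eq:Q}
|\gamma(\xi)-\gamma(\xi')|\neq|\xi-\xi'|\quad\text{whenever $\xi$ and $\xi'$ lie in opposite arcs.}
\end{equation}
\end{theorem}

Next we consider a hollow cylinder of radius $r\in(0,1)$ with its rim at height zero. We write $y=(y',y_3)$ and let $\mathcal A_\e$ be the set of $y\in W^{2,2}(B_1;\R^3)$ such that
\[
y(0)=-\e e_3\,,\qquad y_3\ge0\ \text{ wherever }|y'|=r\,,\qquad |y'|\ge r\ \text{ on }\partial B_1\,.
\]
Thus the center is pushed to depth $\e$, the sheet does not cross the wall, and its edge has not slipped into the cylinder. No boundary values are prescribed.

\begin{theorem}\label{thm:indent}
There exist $c,C,\e_0>0$, depending only on $r$, such that for all $0<\e<\e_0$ and $0<h<1$,
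\[
c\,\e^2h^2\log\Big(2+\frac\e h\Big)\le\inf_{\mathcal A_\e}I_h\le C\,\e^2h^2\log\Big(2+\frac\e h\Big)\,.
\]
More generally, the lower bound holds with a universal constant for $0<\e\le1$ and every $y\in W^{2,2}(B_1;\R^3)$ for which there is an open set $U$ with
\begin{equation}\label{eq:dent}
0\in U\subset B_1\,,\qquad y_3(0)\le\min_{\partial U}y_3-\e\,.
\end{equation}
\end{theorem}

The last statement makes the lower bound insensitive to how the obstacle is modeled. We do not determine the optimal prefactors in Theorems \ref{thm:bkn} and \ref{thm:indent}.

\medskip

Our last result concerns a free sheet with an edge dislocation, in the model of Kupferman, Maor and Padilla-Garza \cite{KMP}. Let $0<b,h<\frac12$, and let $\varphi$ be the polar angle. The body is $\{b<|x|<1\}\times(0,h)$, with prestrain $P=\id+\frac b{2\pi}e_1\otimes\d\varphi$. Let $\mathcal E(b,h)$ be the infimum over $f\in W^{1,2}$ of the mean value of $\dist^2(DfP^{-1},SO(3))$ with respect to the volume $\det P\,\d x$. For $h\le b$, \cite[Theorem 1.2]{KMP} gives
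\begin{equation}\label{eq:kmp}
c\,h^2\le\mathcal E(b,h)\le C\,h^2\log\frac1b\,.
\end{equation}
The authors expect the upper bound to be tight for $b=h^\beta$, $\beta<1$.

\begin{theorem}\label{thm:disl}
There is a universal $c>0$ such that for $0<h\le b<\frac12$,
\[
\mathcal E(b,h)\ge c\,h^2\min\Big\{\log\frac1b\,,\ \Big(\log\frac bh\Big)^{1/4}\Big\}\,.
\]
\end{theorem}

Hence the upper bound in \eqref{eq:kmp} is tight when $\log\frac1b\le(\log\frac bh)^{1/4}$. For $b=h^\beta$ with $0<\beta<1$ we obtain $\mathcal E\ge c_\beta h^2(\log\frac1h)^{1/4}$. This improves on \eqref{eq:kmp}, but it falls short of the exponent $1$ expected in \cite{KMP}. We do not determine the correct exponent.

\subsection{Scientific context}
D-cones were introduced as models for the vertices of crumpled paper \cite{BP,CM}; see \cite{W} for a survey. If the sheet is assumed to be a cone, the indentation experiment reduces to an obstacle problem for $\gamma$, which is analyzed in \cite{FM}. Theorem \ref{thm:indent} shows without any ansatz that this reduction predicts the right order of the energy.

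For dislocations, Nelson and Peliti \cite{NP} predicted that buckling keeps the energy bounded as the sheet grows, and Seung and Nelson \cite{SN} found numerical evidence for this. A construction of Conti, presented in \cite{KMP}, gives $\mathcal E\le C(h^2+b^2)$. Kupferman \cite{K} showed that the bending energy of unstretched configurations diverges logarithmically with the size of the sheet. Theorem \ref{thm:disl} is a quantitative counterpart of his result at positive thickness.

\subsection{Connection to convex integration and rigidity results}
The constraints in Theorems \ref{thm:bkn} and \ref{thm:indent} leave room for short maps. In view of the Nash--Kuiper theorem, one cannot expect a lower bound from the membrane term alone. On the other hand, isometric immersions of class $W^{2,2}$ are developable \cite{P}. Where they are not flat, they are ruled by chords whose length they preserve. Condition \eqref{eq:Q} forbids such chords between opposite arcs.

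This rigidity cannot be used directly, since the bending energy of our configurations is unbounded as $h\to0$. What remains small is the area swept out by a mollified gradient, an analogue of the total absolute curvature. Lemma \ref{lem:bes} below shows that this smallness is already incompatible with \eqref{eq:Q}.

\subsection*{Notation}
The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise. We fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and write $w_\ell$ for the convolution of $w$ with $\eta_\ell=\ell^{-2}\eta(\cdot/\ell)$. For a map $F$ from a planar domain to $\R^{3\times2}\cong\R^6$, we set
\[
JF=\sqrt{\det(DF^TDF)}\,.
\]
This is the Euclidean norm of the vector of $2\times2$ minors of $DF$. Partial derivatives are written as $w_{,1}$, $w_{,12}$, and so on.

\section{Proof of Theorem \ref{thm:bkn}}

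\subsection{The area of the gradient image}
Let $K(w)=\sum_{i=1}^3\det D^2w_i$ be the linearized Gauss curvature of $w\in W^{2,2}(B_1;\R^3)$. The identity used in \cite{O18} states that
\begin{equation}\label{eq:weak}
\int K(w)\,\Phi\,\d x=-\frac12\int(Dw^TDw-S):\cof D^2\Phi\,\d x
\end{equation}
for every $\Phi\in C_c^\infty(B_1)$ and every constant matrix $S$.

The following lemma is a variant of the estimates in \cite[Theorem 4.5 and Lemma 4.6]{CD}, where the curvature created by mollification is summed over dyadic scales. We need a version that bounds all minors and uses no extension of $y$ by a cone, so we give a proof. Step 2 contains the commutator estimate of \cite{CET,CDS}, and Step 3 contains the $L^2$ case of Dorronsoro's square function estimate \cite{D}.

\begin{lemma}\label{lem:area}
Let $y\in W^{2,2}(B_1;\R^3)$ and $0<\ell_0<\frac12$, with $\Em(y)\le\ell_0^2$. Then $|Dy_\ell|\le C$ on $B_{1-\ell}$ for $\ell_0\le\ell\le\frac12$, and
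\[
\int_{\ell_0}^{1/2}\int_{B_{1-\ell}}J(Dy_\ell)\,\d x\,\frac{\d\ell}\ell\le C\Big(\Eb(y)+\ell_0^{-2}\Em(y)^{1/2}\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $F=Dy$. For $\ell\in[\ell_0,\frac12]$ and $x\in B_{1-\ell}$, define $m,\theta,\alpha\ge0$ by
\begin{gather*}
m=\fint_{B_\ell(x)}|F^TF-\id|\,,\qquad \theta^2=\fint_{B_\ell(x)}|F-F_\ell(x)|^2\,,\\
\alpha^2=\fint_{B_\ell}|F(x+z)-F_\ell(x)-DF_\ell(x)z|^2\,\d z\,.
\end{gather*}
Since $\Em(y)\le\ell^2$, we have $\fint_{B_\ell(x)}|F|^2\le C$. Hence $|F_\ell|\le C$ and $\theta\le C$. We first prove the pointwise bound
\begin{equation}\label{eq:point}
JF_\ell(x)\le C\ell^{-2}(m+\alpha^2+\theta^3)\,.
\end{equation}

\emph{Step 1: The linearized curvature.}
Let $q$ be the second order Taylor polynomial of $y_\ell$ at $x$, and let $w=y-q$. Then
\[
K(y)=K(q)+\sum_i\cof D^2q_i:D^2w_i+K(w)\,.
\]
We mollify this identity and evaluate at $x$. Since $D^2q=D^2y_\ell(x)$ and $(D^2w)_\ell(x)=0$, we obtain
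\[
K(y_\ell)(x)=(K(y))_\ell(x)-(K(w))_\ell(x)\,.
\]
Now we apply \eqref{eq:weak} with $\Phi=\eta_\ell(x-\cdot)$, once to $y$ with $S=\id$ and once to $w$ with $S=0$. This gives
\begin{equation}\label{eq:K}
|K(y_\ell)(x)|\le C\ell^{-2}(m+\alpha^2)\,.
\end{equation}

\emph{Step 2: The other minors.}
Let $g=F_\ell^TF_\ell$ and $G=F-F_\ell(x)$. We have
\[
g=(F^TF)_\ell-(G^TG)_\ell+G_\ell^TG_\ell\,,\qquad G_\ell(x)=0\,.
\]
Therefore, at the point $x$,
\begin{equation}\label{eq:comm}
|g-\id|+\ell|Dg|\le C(m+\theta^2)\,,\qquad |D^2y_\ell|\le C\theta/\ell\,.
\end{equation}
If $|g(x)-\id|>\frac12$, then $m+\theta^2\ge c$. In this case
\[
JF_\ell\le C\ell^{-2}\theta^2\le C\ell^{-2}\theta^2(m+\theta^2)\,,
\]
and \eqref{eq:point} follows from $\theta\le C$.

Otherwise, let $\nu$ be a unit normal to the image of $F_\ell(x)$. Write $y_{\ell,jk}=A_{jk}\nu+T_{jk}$ at $x$, with $T_{jk}\perp\nu$. The identity $2y_{\ell,jk}\cdot y_{\ell,l}=g_{jl,k}+g_{kl,j}-g_{jk,l}$ shows that $|T|\le C|Dg|$. Up to errors bounded by $C|T||D^2y_\ell|$, each $2\times2$ minor of $DF_\ell$ equals $0$ or $\pm\nu_i\nu_{i'}\det A$, and $K(y_\ell)$ equals $\det A$. Hence
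\[
JF_\ell\le C\big(|K(y_\ell)|+|Dg||D^2y_\ell|\big)\,,
\]
and \eqref{eq:point} follows from \eqref{eq:K}, \eqref{eq:comm} and $\theta\le C$.

\emph{Step 3: Integration over scales.}
By Fubini's theorem,
\[
\int_{B_{1-\ell}}m\,\d x\le\int_{B_1}|F^TF-\id|\,\d x\le C\Em(y)^{1/2}\,.
\]
So the first term in \eqref{eq:point} contributes at most $C\ell_0^{-2}\Em(y)^{1/2}$.

The quantities $\alpha$ and $\theta$ do not change if a constant is added to $F$. We subtract the mean of $F$ and extend the result to $\tilde F\in W^{1,2}(\R^2)$ with $\int|D\tilde F|^2\le C\Eb(y)$. Normalize the Fourier transform so that $\hat\eta(0)=1$. Since $\eta$ is radial and smooth,
\[
|e^{ik\cdot z}-(1+ik\cdot z)\hat\eta(\ell k)|\le C\min\{\ell^2|k|^2,1\}\quad\text{for }|z|\le\ell\,.
\]
We also have $\int_0^\infty\min\{\ell^4|k|^4,1\}\ell^{-3}\,\d\ell=|k|^2$. Plancherel's theorem therefore gives
\[
\int_{\ell_0}^{1/2}\int_{B_{1-\ell}}\ell^{-2}\alpha^2\,\d x\,\frac{\d\ell}\ell\le C\int_{\R^2}|D\tilde F|^2\,\d x\le C\Eb(y)\,.
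\]
Finally, let $\mathcal M$ be the maximal function of $|D\tilde F|$. The Sobolev--Poincar\'e inequality in the plane gives $\theta\le C\ell\fint_{B_\ell(x)}|DF|$. Thus $\theta\le C\min\{1,\ell\mathcal M(x)\}$. Since
\[
\int_0^\infty\min\{1,\ell\mathcal M\}^3\ell^{-3}\,\d\ell=\tfrac32\mathcal M^2\,,
\]
the last term in \eqref{eq:point} contributes at most $C\int\mathcal M^2\le C\Eb(y)$.
\end{proof}

\subsection{Curves joining opposite arcs}
We use Besicovitch's inequality \cite{B}, \cite[Section 5.6]{BBI}. It states that if a closed disk carries a continuous Riemannian metric, and its boundary is divided into four consecutive arcs, then its area is at least the product of the two distances between opposite arcs.

We apply it to a metric that measures the variation of the gradient. The point is that a curve along which the gradient is almost a constant isometry has endpoints whose distance is almost preserved, however long the curve may be.

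\begin{lemma}\label{lem:bes}
Let $\gamma:\partial B_1\to\R^3$ be continuous and satisfy \eqref{eq:Q}. Then there is $\delta=\delta(\gamma)>0$ with the following property. If $v\in C^2(\overline{B_1};\R^3)$ satisfies $|v-\gamma|\le\delta$ on $\partial B_1$, and $\mu=\dist(Dv,O(2,3))$, then
\begin{equation}\label{eq:bes}
\int_{B_1}\big(J(Dv)+\mu|D^2v|+\mu^2\big)\,\d x\ge\delta^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By compactness there are $d_0,d_1>0$ such that, for $\xi,\xi'$ in opposite arcs,
\[
|\xi-\xi'|\ge d_0\,,\qquad\big||\gamma(\xi)-\gamma(\xi')|-|\xi-\xi'|\big|\ge d_1\,.
\]
Let $F=Dv$ and $s>0$, and equip $\overline{B_1}$ with the metric $DF^TDF+(\mu+s)^2\id$. Its area element is
\[
\big((JF)^2+(\mu+s)^2|DF|^2+(\mu+s)^4\big)^{1/2}\le JF+(\mu+s)|DF|+(\mu+s)^2\,.
\]

Let $\Sigma$ be a piecewise $C^1$ curve from $\xi$ to $\xi'$, where $\xi,\xi'$ lie in opposite arcs, and let $\lambda$ be its length in this metric. Then $\int_\Sigma|\d F|\le\lambda$ and $\int_\Sigma\mu\,|\d x|\le\lambda$. The Euclidean length of $\Sigma$ is at least $d_0$, so $\mu\le\lambda/d_0$ at some point of $\Sigma$. Hence there is $Q\in O(2,3)$ with $|F-Q|\le(1+1/d_0)\lambda$ on all of $\Sigma$. Integration by parts gives
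\[
v(\xi')-v(\xi)-Q(\xi'-\xi)=\int_\Sigma(F-Q)\,\d x=\big[(F-Q)x\big]_\xi^{\xi'}-\int_\Sigma(\d F)\,x\,.
\]
As $|x|\le1$, the right hand side has norm at most $(3+2/d_0)\lambda$. Since $Q$ preserves lengths, we obtain
\[
d_1\le2\delta+(3+2/d_0)\lambda\,.
\]
With $\delta=d_1/(5+2/d_0)$, this means $\lambda\ge\delta$. By Besicovitch's inequality the area is at least $\delta^2$. Letting $s\to0$ proves \eqref{eq:bes}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bkn}}
For the three-dimensional energy we need a standard consequence of geometric rigidity; compare \cite[Section 6]{CMa}.

\begin{lemma}\label{lem:3d}
Let $\omega\subset\R^2$ be open, let $\omega_h=\{x\in\omega:\dist(x,\partial\omega)>h\}$, and let $f\in W^{1,2}(\omega\times(-\frac h2,\frac h2);\R^3)$. Then $y=\eta_h*\bar f$ satisfies
\[
\int_{\omega_h}\big(\dist^2(Dy,O(2,3))+h^2|D^2y|^2\big)\,\d x\le\frac Ch\int_{\omega\times(-\frac h2,\frac h2)}\dist^2(Df,SO(3))\,\d x\,.
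\]
\end{lemma}

\begin{proof}
For $x\in\omega_h$ let $Z_x=B_h(x)\times(-\frac h2,\frac h2)$. By \cite[Theorem 3.1]{FJM} and scaling, there is $Q\in SO(3)$ with $\int_{Z_x}|Df-Q|^2\le C\int_{Z_x}\dist^2(Df,SO(3))$. If $Q'$ consists of the first two columns of $Q$, then
\[
|Dy(x)-Q'|^2+h^2|D^2y(x)|^2\le C\fint_{B_h(x)}|D\bar f-Q'|^2\le\frac C{h^3}\int_{Z_x}\dist^2(Df,SO(3))\,.
\]
Integrating over $x$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bkn}]
The upper bounds are known. By \cite[Proposition 2.3]{CD}, there are competitors with energy at most $C(\gamma)h^2\log\frac1h$ whose boundary values are $\gamma$ and $\gamma+x_3\,\gamma\times\gamma'$, respectively. These are admissible here.

Next we check that a curve as in the first part of the theorem satisfies \eqref{eq:Q}. Choose the four arcs so that each has an interior point where the geodesic curvature is not zero. Let $\xi,\xi'$ lie in opposite arcs, and let $\vartheta\le\pi$ be the length of a shortest arc of $\partial B_1$ that joins them. This arc contains one of the two remaining arcs, so its image is not a geodesic of $S^2$. The spherical distance between $\gamma(\xi)$ and $\gamma(\xi')$ is therefore less than $\vartheta$, and
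\[
|\gamma(\xi)-\gamma(\xi')|<2\sin\tfrac\vartheta2=|\xi-\xi'|\,.
\]

It remains to prove the lower bounds under \eqref{eq:Q}. Suppose that along a sequence $h\to0$ there are maps $y$ with $y=\gamma$ on $\partial B_1$ and $I_h(y)=o(h^2\log\frac1h)$. We apply Lemma \ref{lem:area} with $\ell_0=h^{1/4}$. The interval $[h^{1/4},h^{1/8}]$ has measure $\frac18\log\frac1h$ with respect to $\d\ell/\ell$. Hence it contains some $\ell$ with
\[
\int_{B_{1-\ell}}J(Dy_\ell)\,\d x\le\frac C{\log\frac1h}\Big(\Eb(y)+h^{-1/2}\Em(y)^{1/2}\Big)\to0\,.
\]
We define $v\in C^2(\overline{B_1};\R^3)$ by
\begin{equation}\label{eq:v}
v(x)=(1-\ell)^{-1}y_\ell((1-\ell)x)\,.
\end{equation}
Then $\int_{B_1}J(Dv)\to0$ and $\|D^2v\|_{L^2}^2\le\Eb(y)\le\log\frac1h$. Moreover, $\|Dy-Dy_\ell\|_{L^2(B_{1-\ell})}\le\ell\Eb(y)^{1/2}$, and so
\[
\|\mu\|_{L^2}\le C\big(\ell\Eb(y)^{1/2}+\Em(y)^{1/2}\big)\le Ch^{1/8}\big(\log\tfrac1h\big)^{1/2}\,.
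\]
Thus the left hand side of \eqref{eq:bes} tends to zero.

For $\xi\in\partial B_1$, the value $(1-\ell)v(\xi)$ is an average of $y$ over $B_1\cap B_{4\ell}(\xi)$ with a weight bounded by $C\ell^{-2}$. By the Poincar\'e and trace inequalities,
\begin{equation}\label{eq:trace}
\Big|(1-\ell)v(\xi)-\fint_{\partial B_1\cap B_{4\ell}(\xi)}\gamma\Big|\le C\|Dy\|_{L^2(B_1\cap B_{4\ell}(\xi))}\le C\big(\ell+\Em(y)^{1/2}\big)\,.
\end{equation}
So $v\to\gamma$ uniformly on $\partial B_1$. This contradicts Lemma \ref{lem:bes}.

Finally, suppose that $\bar f=\gamma$ on $\partial B_1$ and $I_h^{3d}(f)=o(h^2\log\frac1h)$. By Lemma \ref{lem:3d}, the map
\[
y(x)=(1-h)^{-1}(\eta_h*\bar f)((1-h)x)
\]
satisfies $I_h(y)\le CI_h^{3d}(f)$. We choose $\ell$ and $v$ as before. Now $(1-h)(1-\ell)v(\xi)$ is an average of $\bar f$ over $B_1\cap B_{4\ell}(\xi)$ with a weight bounded by $C\ell^{-2}$, and
\[
\|D\bar f\|_{L^2(B_1\cap B_{4\ell}(\xi))}\le C\big(\ell+I_h^{3d}(f)^{1/2}\big)\,.
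\]
As in \eqref{eq:trace}, $v\to\gamma$ uniformly on $\partial B_1$, and we reach the same contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:indent}}
The upper bound is given by a d-cone with slopes of order $\e$, rounded off at the scale $h/\e$. The profile $2+\cos3\varphi$ also serves as an example in \cite{CD}.

\begin{lemma}\label{lem:upper}
There are $C,\e_0>0$, depending only on $r$, such that $\inf_{\mathcal A_\e}I_h\le C\e^2h^2\log(2+\e/h)$ for $0<\e<\e_0$ and $0<h<1$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $r$. Let $s=2\e/r$ and $a\in[\frac12,\frac32]$. Consider the curve on $S^2$ whose latitude at longitude $\varphi$ is $\phi=s(2+a\cos3\varphi)$. Its length is
\[
\int_0^{2\pi}\sqrt{\cos^2\phi+\phi'^2}\,\d\varphi=2\pi+4\pi s^2(a^2-1)+O(s^4)\,.
\]
For small $\e$, the intermediate value theorem gives an $a$ for which this equals $2\pi$. Let $\gamma$ be the unit speed parametrization that starts at longitude zero. Arc length and longitude differ by $O(\e^2)$ in $C^2$. Hence the one-homogeneous map
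\[
w(x)=|x|\gamma(x/|x|)-(x,0)
\]
satisfies $\|w'\|_{C^2(\partial B_1)}\le C\e^2$ and $\|w_3\|_{C^2(\partial B_1)}\le C\e$, where $w'=(w_1,w_2)$.

Let $\rho=\min\{h/\e,r/2\}$, and let $\chi$ be smooth with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. We set
\[
y(x)=(x,-\e)+\chi(|x|/\rho)\,w(x)\,.
\]
For small $\e$ we have $|y'|<r$ on $B_\rho$ and $|y'|\ge r$ on $\partial B_1$. Where $|y'|=r$, we have $y_3=-\e+r\tan\phi\ge0$, because $\phi\ge\e/r$. Thus $y\in\mathcal A_\e$.

The matrix $Dy^TDy-\id$ vanishes outside $B_\rho$ and is bounded by $C\e^2$ inside. Also $|D^2y|\le C\e/\max\{|x|,\rho\}$. Therefore
\[
I_h(y)\le C\e^4\rho^2+C\e^2h^2\Big(1+\log\frac1\rho\Big)\le C\e^2h^2\log\Big(2+\frac\e h\Big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indent}]
Every $y\in\mathcal A_\e$ satisfies \eqref{eq:dent} with $U=\{x\in B_1:|y'(x)|<r\}$, since $|y'|=r$ on $\partial U$. By Lemma \ref{lem:upper}, it remains to prove the lower bound under \eqref{eq:dent}.

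Let $N=h^{-2}I_h(y)$ and $t=\e/h$. By the Poincar\'e and Morrey inequalities, there is an affine function $L$ with
\begin{equation}\label{eq:morrey}
\|y_3-L\|_{C^{0,1/2}(\overline{B_1})}\le CN^{1/2}\,.
\end{equation}
Since $L(0)\ge\min_{\partial U}L$, \eqref{eq:dent} implies $N\ge c\e^2$. This proves the claim for bounded $t$. We may therefore assume that $t$ is larger than a universal constant and that $N\le\e^2\log t$.

Then $\Em(y)\le\e^4t^{-2}\log t\le t^{-1/2}$, so Lemma \ref{lem:area} applies with $\ell_0=t^{-1/4}$. It gives some $\ell\in[t^{-1/4},t^{-1/8}]$ such that the map $v$ in \eqref{eq:v} satisfies
\begin{equation}\label{eq:small}
\int_{B_1}|\det D^2v_3|\,\d x\le\int_{B_1}J(Dv)\,\d x\le C\Big(\frac N{\log t}+\e^2t^{-1/2}\Big)\,.
\end{equation}

The operation \eqref{eq:v} changes an affine function only by a constant. So by \eqref{eq:morrey}, $v_3-y_3$ differs from a constant by at most
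\[
C\ell^{1/2}N^{1/2}\le C\e\,t^{-1/16}(\log t)^{1/2}
\]
on $\overline{B_1}$. For large $t$ it follows that $v_3(0)\le\min_{\partial U}v_3-\e/2$.

We conclude with Alexandrov's argument. If $p\in\R^2$ and $|p|<\e/2$, then $v_3(x)-p\cdot x$ is smaller at $0$ than anywhere on $\partial U$. It therefore has a minimum in $U$, at which $Dv_3=p$. Hence $Dv_3(U)\supset B_{\e/2}$, and the area formula gives
\[
\int_{B_1}|\det D^2v_3|\,\d x\ge\frac{\pi\e^2}4\,.
\]
Together with \eqref{eq:small}, this yields $N\ge c\e^2\log t$ for large $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:disl}}
We use a nonlinear form of the identity behind \eqref{eq:weak}. For smooth $v:\R^2\to\R^3$ and $\psi:\R^3\to\R$, the chain rule gives
\begin{equation}\label{eq:slice}
\big(\psi(v_{,2})\big)_{,11}-\big(D\psi(v_{,2})\cdot v_{,11}\big)_{,2}=D^2\psi(v_{,2}):\big(v_{,12}\otimes v_{,12}-v_{,11}\otimes v_{,22}\big)\,.
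\end{equation}
For $\psi(p)=\frac12|p|^2$ the right hand side is $-K(v)$. In general it is bounded by $C|D^2\psi(v_{,2})|\,J(Dv)$, since the entries of the last factor are minors of $D(Dv)$. So if the gradient image has small area, integrals of $\psi(v_{,2})$ over parallel lines change slowly. The dislocation forces a fold near the core, and we show that this fold must be long.

\begin{proof}[Proof of Theorem \ref{thm:disl}]
After rescaling lengths by $1/b$, the core radius and the Burgers vector equal one. The outer radius is $R=1/b$ and the thickness is $t=h/b$. For a deformation $f$ of the rescaled body, set
\[
N=t^{-3}\int\dist^2(DfP^{-1},SO(3))\det P\,\d x\,,\qquad\Lambda=\log\frac1t\,.
\]
Then $h^2N$ is comparable to the original energy, and $N\ge c$ by \eqref{eq:kmp}. We assume that
\begin{equation}\label{eq:assume}
N\le\sigma\min\{\log R,\Lambda^{1/4}\}
\end{equation}
and derive a contradiction for a small universal $\sigma>0$. Note that $R$ and $\Lambda$ are large when $\sigma$ is small.

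\emph{Step 1: Choice of a scale.}
The branches of $\Psi(x)=x+\frac{\varphi(x)}{2\pi}e_1$ are local coordinates on the annulus in which the prestrain is the identity. They satisfy $|D\Psi-\id|\le\frac1{2\pi}$ and differ from each other by translations. From now on we take derivatives, convolutions and integrals in these coordinates. Lemma \ref{lem:3d} is local, so it gives a map $y$ on $\{2<|x|<R-1\}$ with membrane energy at most $Ct^2N$ and with $\int|D^2y|^2\le CN$.

Let $\rho_0=11e^{C_1N}$, where the universal constant $C_1$ is chosen in Step 2, and let $\Omega=\{4<|x|<\rho_0\}$. For small $\sigma$, \eqref{eq:assume} gives $\rho_0\le\min\{R/2,t^{-1/4}\}$. Cover $\Omega$ by at most $C\rho_0^2$ coordinate disks of radius $\frac12$ with centers in $\Omega$, such that the concentric unit disks have bounded overlap. We apply Lemma \ref{lem:area} with $\ell_0=t^{1/4}$ in each unit disk and sum. By the Cauchy--Schwarz inequality,
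\[
\int_{t^{1/4}}^{1/2}\int_\Omega J(Dy_\ell)\,\frac{\d\ell}\ell\le C\big(N+t^{-1/2}\rho_0\,tN^{1/2}\big)\le CN\,.
\]
Hence there is $\ell\in[t^{1/4},t^{1/8}]$ such that $v=y_\ell$, $F=Dv$ and $\mu=\dist(F,O(2,3))$ satisfy
\begin{equation}\label{eq:good}
\int_\Omega JF\le a:=\frac{CN}\Lambda\,,\qquad\int_\Omega\big(|DF|^2+\mu^2\big)\le CN\,,\qquad|F|\le C\ \text{ on }\Omega\,.
\end{equation}
These constants do not depend on $C_1$.

\emph{Step 2: A fold near the core.}
For $k=0,1,2,3$ let $n_k$ be the unit vector with angle $k\pi/2$. On $\{x\cdot n_k>3\}$, use the branch of $\Psi$ with $|\varphi-k\pi/2|<\pi/2$. It is injective and moves points by at most one, and its image contains the half-plane $H_k=\{\xi:\xi\cdot n_k\ge6\}$.

Consider the polygon with successive vertices
\[
(6,-6),\quad(6,6),\quad(-6,6),\quad(-6,-6),\quad(7,-6)\,.
\]
Its four sides lie on $\partial H_0,\dots,\partial H_3$. The last branch of $\Psi$ differs from the first by $e_1$, so the polygon corresponds to a closed loop in $\{5\le|x|<11\}$. Let $\tau$ be its unit tangent. For every $Q\in O(2,3)$,
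\[
0=\oint F\tau=Qe_1+\oint(F-Q)\tau\,,\qquad\text{and hence}\quad\oint|(F-Q)\tau|\ge1\,.
\]
Since $|F|\le C$, there is a universal $\delta>0$ such that on one of the sides, which may depend on $Q$,
\begin{equation}\label{eq:fold}
|(F-Q)\tau|\ge2\delta\quad\text{on a set of length at least }\delta\,.
\end{equation}

By \eqref{eq:good} and $\log(\rho_0/11)=C_1N$, there is $\rho\in(11,\rho_0)$ with
\[
\rho\int_{\{|x|=\rho\}}\big(|DF|^2+\mu^2\big)\le\frac C{C_1}\,.
\]
On this circle, the oscillation of $F$ and the minimum of $\mu$ are at most $CC_1^{-1/2}$. We fix $C_1$ so large that, for some $Q\in O(2,3)$,
\begin{equation}\label{eq:outer}
|F-Q|<\delta\quad\text{on }\{|x|=\rho\}\,.
\end{equation}
For this $Q$, choose a side with \eqref{eq:fold}, and let $H$ be the corresponding half-plane. We use Cartesian coordinates $(s_1,s_2)$ in which $H=\{s_1\ge0\}$ and $s_2$ increases along $\tau$. Let $H'$ be the part of $H$ where $|x|<\rho$, and let $u=|v_{,2}-Q\tau|$ on $H'$.

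\emph{Step 3: The fold is long.}
Let $n\ge10$ be an integer. For $0\le j\le n$ set $u_j=\delta(1+j/n)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $0\le j<n$ define
\[
\psi_j(p)=\chi\Big(\frac n\delta\big(|p-Q\tau|-u_j\big)\Big)\,,\qquad S_j=\{u_j<u<u_{j+1}\}\subset H'\,.
\]
By \eqref{eq:outer}, $\psi_j(v_{,2})$ vanishes near $\{|x|=\rho\}$. We extend it by zero from $H'$ to $H$ and set
\[
M_j(s_1)=\int_\R\psi_j(v_{,2})(s_1,s_2)\,\d s_2\,,\qquad a_j=\int_{S_j}JF\,.
\]
We have $|D^2\psi_j|\le Cn^2$, and $D^2\psi_j(v_{,2})$ vanishes outside $S_j$. Also, $M_j(s_1)=0$ for large $s_1$. Integrating \eqref{eq:slice} therefore gives
\begin{equation}\label{eq:lip}
|M_j'|\le\int_0^\infty|M_j''|\,\d s_1\le Cn^2a_j\,,\qquad\sum_ja_j\le a\,.
\end{equation}

By \eqref{eq:fold}, we have $\delta\le M_{n-1}(0)\le\dots\le M_0(0)\le C\rho$. Hence
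\[
\sum_{j=1}^{n-2}\log\frac{M_{j-1}(0)}{M_{j+1}(0)}\le2\log\frac{C\rho}\delta\le CN\,.
\]
Since $N\ge c$, we can choose $n\le CN$ so large that at most $n/10$ of these terms exceed $\log2$. At most $n/10$ of the $a_j$ exceed $10a/n$. So there are at least $n/2$ indices $j\in\{1,\dots,n-2\}$ with
\[
M_{j-1}(0)\le2M_{j+1}(0)\,,\qquad a_{j-1},a_{j+1}\le10a/n\,.
\]
Fix such a $j$, and write $M=M_{j+1}(0)$. By \eqref{eq:lip},
\[
M_{j+1}(s_1)>0\quad\text{and}\quad M_{j-1}(s_1)\le3M\qquad\text{for }0\le s_1\le\frac{cM}{na}\,.
\]

For each such $s_1$, the function $u(s_1,\cdot)$ exceeds $u_{j+1}$ somewhere, while it is less than $\delta$ near $\{|x|=\rho\}$. So the line $\{s_1\}\times\R$ contains an interval in $S_j$ across which $u$ changes by $\delta/n$. On this interval $\psi_{j-1}(v_{,2})=1$, so its length is at most $3M$. By the Cauchy--Schwarz inequality, the integral of $|DF|^2$ over it is at least $\delta^2/(3Mn^2)$. Integrating in $s_1$, we obtain
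\[
\int_{S_j}|DF|^2\ge\frac c{n^3a}\,.
\]
The sets $S_j$ are disjoint. Summing over $j$ and using \eqref{eq:good} and $n\le CN$, we find
\[
CN\ge\frac c{n^2a}\ge\frac{c\Lambda}{N^3}\,.
\]
Thus $N\ge c\Lambda^{1/4}$, which contradicts \eqref{eq:assume} for small $\sigma$.
\end{proof}

\end{document}
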